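\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\om}{\omega}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\isoA}{\cong_{\mathsf{Ar}}}
\newcommand{\embA}{\sqsubseteq_{\mathsf{Ar}}}
\newcommand{\biA}{\equiv_{\mathsf{Ar}}}
\newcommand{\Sfour}{\boldsymbol{\Sigma}^0_4}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\ab}{ab}

\title{Isomorphism and Bi-embeddability of Archimedean Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that isomorphism of countable Archimedean ordered groups is Borel reducible to bi-embeddability of such groups. This answers a question of Calderoni, Marker, Motto Ros, and Shani. More generally, an isomorphism relation is Borel reducible to bi-embeddability of Archimedean groups if and only if it is potentially $\Sfour$. We also show that isomorphism of Archimedean groups is not universal among the potentially $\Sfour$ isomorphism relations: it is strictly below the Hjorth--Kechris--Louveau relation $\cong^*_{3,1}$ and incomparable with $\cong^*_{3,0}$.
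\end{abstract}

\maketitle

\section{Introduction}

There are two common ways of regarding two structures as the same. We can ask that they be isomorphic, or only that each embed into the other. The two classification problems that result can be compared using Borel reducibility \cite{FS}, and the outcome depends on the class of structures. For instance, Calderoni and Thomas \cite{CT} showed that for countable torsion-free abelian groups bi-embeddability is strictly harder than isomorphism, while for countable torsion abelian groups the two problems are incomparable. In this paper we make the comparison for Archimedean ordered groups. These are the subgroups of the real line, and their embeddings are just multiplications by positive scalars. Even so, neither problem can be solved using countable sets of reals as invariants.

Our main theorem says exactly which isomorphism relations reduce to bi-embeddability of Archimedean groups: they are the potentially $\Sfour$ ones (Theorem \ref{thm:main}). It follows that, for Archimedean groups, isomorphism is strictly simpler than bi-embeddability (Corollary \ref{cor:main}). One might then expect isomorphism of Archimedean groups to be as complicated as a potentially $\Sfour$ isomorphism relation can be. We show that it is not (Theorem \ref{thm:strict}). The difference comes from the fact that scalars commute. Embeddings of Archimedean groups can simulate translations in an arbitrary Borel group, and isomorphisms can simulate translations in an abelian one (Theorem \ref{thm:translations}), but isomorphisms cannot simulate translations in a free group, or even in the discrete Heisenberg group (Theorem \ref{thm:abelian}).

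The closest earlier work is that of Calderoni, Marker, Motto Ros, and Shani \cite{CMMS}. They placed isomorphism of Archimedean groups in the hierarchy of Hjorth, Kechris, and Louveau \cite{HKL} by proving that it is strictly above equality of countable sets of reals, that it reduces to $\cong^*_{3,1}$, and that it does not reduce to $\cong^*_{3,0}$. They also proved that bi-embeddability does not reduce to isomorphism. Whether isomorphism reduces to bi-embeddability is stated as an open problem in the introduction of \cite{CMMS}. Their questions about groups of finite rank were taken up by Poulin \cite{Poulin}; the groups we build all have infinite rank.

\subsection{Archimedean groups}

We present a nonempty countable subset of a standard Borel space by a sequence which enumerates it. A map between such sets is \emph{Borel} if it is induced by a Borel map on enumerations. For binary relations $E$ and $F$, we write $E\leq_B F$ if there is a Borel map $f$ with $x\mathrel{E}y\iff f(x)\mathrel{F}f(y)$, and we write $E<_BF$ if in addition $F\not\leq_BE$. An equivalence relation is \emph{potentially $\Sfour$} if it is Borel reducible to a $\Sfour$ equivalence relation on a Polish space. By an \emph{isomorphism relation} we mean isomorphism on an invariant Borel class of countable structures.

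\begin{definition}
An \emph{Archimedean group} is a nontrivial countable subgroup of $(\R,+)$ with its usual order. For Archimedean groups $G$ and $H$, let
\begin{enumerate}
\item $G\embA H$ if $\lambda G\subseteq H$ for some real $\lambda>0$,
\item $G\isoA H$ if $\lambda G=H$ for some real $\lambda>0$,
\item $G\biA H$ if $G\embA H$ and $H\embA G$.
\end{enumerate}
\end{definition}

By H\"older's theorem and Hion's lemma, these are the usual relations of embeddability, isomorphism, and bi-embeddability of countable Archimedean ordered groups. One can pass in a Borel way between this presentation and the presentation as structures with domain $\om$ \cite[Section 3]{CMMS}. The following is our main result, which we prove in Section \ref{sec:construction}.

\begin{theorem}\label{thm:main}
An isomorphism relation is Borel reducible to $\biA$ if and only if it is potentially $\Sfour$.
\end{theorem}

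The relation $\isoA$ is $\Sfour$ \cite[Proposition 3.12]{CMMS}, and $\biA$ does not reduce to it (see \cite{CMMS}, or Lemma \ref{lem:E1} below). So we get the answer to the question above.

\begin{corollary}\label{cor:main}
${\isoA}<_B{\biA}$.
\end{corollary}

We recall the relations of Hjorth, Kechris, and Louveau in the formulation of \cite[Section 1.2]{Shani}.

\begin{definition}\label{def:HKL}
Let $k\in\{0,1\}$, and write $\mathcal P^0(\om)=\om$ and $\mathcal P^1(\om)=\mathcal P(\om)$. A \emph{$(3,k)$-invariant} is a pair $(A,R)$, where $A$ is a countable set of countable subsets of $\mathcal P(\om)$ and $R\subseteq A\times A\times(\mathcal P^k(\om)\cap\mathrm{tc}(A))$, such that
\begin{enumerate}
\item for all $a,b\in A$ there is an $r$ with $R(a,b,r)$, and
\item if $R(a,b,r)$ and $R(a,b',r)$, then $b=b'$.
\end{enumerate}
The relation $\cong^*_{3,k}$ is isomorphism of the countable structures coding $(3,k)$-invariants. Two such structures are isomorphic exactly when they code the same pair.
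\end{definition}

We use two facts from \cite{HKL}, both also recalled in \cite{CMMS}: that ${\cong^*_{3,0}}\leq_B{\cong^*_{3,1}}$, and that every potentially $\Sfour$ isomorphism relation is Borel reducible to $\cong^*_{3,1}$. Our second result shows that $\isoA$ does not attain this upper bound.

\begin{theorem}\label{thm:strict}
The relations $\isoA$ and $\cong^*_{3,0}$ are incomparable under Borel reducibility, and
\[
{\isoA}\ <_B\ {\cong^*_{3,1}}\ <_B\ {\biA}.
\]
\end{theorem}

\subsection{Translations}

A \emph{standard Borel group} is a standard Borel space with Borel group operations. An example we will need is the group $\Delta^{(\Sigma)}$ of finitely supported functions from a standard Borel space $\Sigma$ to a countable group $\Delta$.

\begin{definition}
Let $\Lambda$ be a standard Borel group and $L$ an uncountable standard Borel space, whose elements we call \emph{labels}. For $A\subseteq\Lambda\times L$ and $t\in\Lambda$, put $tA=\{(tg,l):(g,l)\in A\}$. For nonempty countable $A,B\subseteq\Lambda\times L$, let $A\sqsubseteq_\Lambda B$ if $tA\subseteq B$ for some $t$, and let $A\cong_\Lambda B$ if $tA=B$ for some $t$.
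\end{definition}

The choice of $L$ does not matter, and we will take labels from whichever standard Borel space is convenient. For countable $\Lambda$, the relation $\cong_\Lambda$ is a presentation of the Clemens--Coskey $\Lambda$-jump \cite{CC} of equality of countable sets of reals. The next theorem characterizes both $\embA$ and $\isoA$ by a universal property.

\begin{theorem}\label{thm:translations}
Let $\Lambda$ be a standard Borel group.
\begin{enumerate}
\item ${\sqsubseteq_\Lambda}\leq_B{\embA}$.
\item If $\Lambda$ is abelian, then ${\cong_\Lambda}\leq_B{\isoA}$.
\item Conversely, ${\embA}\leq_B{\sqsubseteq_\R}$ and ${\isoA}\leq_B{\cong_\R}$.
\end{enumerate}
\end{theorem}

To see that commutativity matters in (2), we use the following relations.

\begin{definition}\label{def:EGamma}
Let $\Gamma$ be an infinite, finitely generated, residually finite group. Let $\Gamma_n$ be the intersection of all subgroups of index at most $n+1$, let $P_n=\Gamma/\Gamma_n$, and let $P$ be the disjoint union of the finite sets $P_n$. The group $\Gamma$ acts on $X=\R^P$ by $(\gamma x)(p)=x(\gamma^{-1}p)$. Let $X^*$ be the dense $G_\delta$ set of those $x$ such that $x(p)-x(p')\notin\Q$ whenever $p\neq p'$. For $x,y\in X^*$, let
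\[
x\mathrel{E_\Gamma}y\iff(\exists\gamma\in\Gamma)\ y-\gamma x\in\Q^P.
\]
\end{definition}

\begin{theorem}\label{thm:abelian}
Let $\Gamma$ be as in Definition \ref{def:EGamma}. Then $E_\Gamma$ is Borel reducible to $\cong_\Gamma$ and to $\cong^*_{3,0}$. It is Borel reducible to $\isoA$ if and only if $\Gamma$ is virtually abelian.
\end{theorem}

\section{Monomials}\label{sec:monomials}

In this section we turn translations in an abelian group $\Lambda$ into multiplications by scalars. We represent each $g\in\Lambda$ by a real $z_g$, with the $z_g$ algebraically independent. Independent reals are a standard coding device, but they do not respect the group law, since $z_gz_h\neq z_{g+h}$. We get around this by building groups which are invariant under multiplication by the quotients $z_gz_h/z_{g+h}$.

\begin{proposition}\label{prop:monomials}
Let $\Lambda$ be an abelian standard Borel group. There is a Borel map $A\mapsto G(A)$, with values Archimedean groups of infinite rank, such that
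\[
A\sqsubseteq_\Lambda B\iff G(A)\embA G(B)
\quad\text{and}\quad
A\cong_\Lambda B\iff G(A)\isoA G(B).
\]
\end{proposition}

\begin{proof}
We write $\Lambda$ additively. There is a perfect algebraically independent subset of the interval $(1,2)$ \cite{Mycielski}. So we can choose, in a Borel way, distinct positive reals $z_g$ for $g\in\Lambda$ and $u_l$ for $l\in L$ which are algebraically independent over $\Q$. The multiplicative group $M$ generated by the $z_g$ is free abelian on them. Let $\pi\colon M\to\Lambda$ be the homomorphism with $\pi(z_g)=g$. The subring $\Z[M]$ of $\R$ is a ring of Laurent polynomials, and the $u_l$ are indeterminates over it.

Write $\supp A$ for the projection of $A$ to $\Lambda$. After translating $A$, using the first term of its enumeration, we may assume that $0\in\supp A$. Let $K_A$ be the subgroup of $\Lambda$ generated by $\supp A$, and let $M_A$ be the subgroup of $M$ generated by $\{z_g:g\in K_A\}$. Put
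\begin{align*}
\Mon(A)={}&\{m:m\in M_A,\ \pi(m)\in\supp A\}\\
&\cup\{mu_l:m\in M_A,\ (\pi(m),l)\in A\},
\end{align*}
and let $G(A)$ be the additive group generated by $\Mon(A)$. We can enumerate $G(A)$ in a Borel way from $A$. It has infinite rank, as it contains all the powers of $z_0$. Note that an element of $\Z[M][u_l:l\in L]$ belongs to $G(A)$ if and only if each of its monomials belongs to $\Mon(A)$.

Suppose that $t+A\subseteq B$. Since $0\in\supp A$, we have $t\in\supp B$, and hence $K_A\subseteq K_B$. Therefore $z_t\Mon(A)\subseteq\Mon(B)$, and $z_tG(A)\subseteq G(B)$. If $t+A=B$, then $K_A=K_B$ by symmetry. In that case we also have $z_t^{-1}\Mon(B)\subseteq\Mon(A)$, and so $z_tG(A)=G(B)$.

Now suppose that $\lambda G(A)\subseteq G(B)$ with $\lambda>0$. Choose $l_0$ with $(0,l_0)\in A$. Then $1$ and $u_{l_0}$ are in $G(A)$, so $\lambda$ and $\lambda u_{l_0}$ are in $G(B)$. Every element of $G(B)$ has total degree at most one in the $u_l$, and so $\lambda\in\Z[M]$. Let $m$ be any monomial occurring in $\lambda$. Given $(g,l)\in A$, we have $z_gu_l\in G(A)$, and the monomial $mz_gu_l$ occurs in $\lambda z_gu_l\in G(B)$. Thus $(\pi(m)+g,l)\in B$. This shows that
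\[
\pi(m)+A\subseteq B.
\]
Finally, if $\lambda G(A)=G(B)$, then the same argument gives $\lambda^{-1}\in\Z[M]$. The units of $\Z[M]$ are the elements $\pm m$ with $m\in M$, so $\lambda$ is a single monomial $m$. Applying the displayed inclusion to both $m$ and $m^{-1}$ gives $\pi(m)+A=B$.
\end{proof}

This proves part (2) of Theorem \ref{thm:translations}. For part (3), send $G$ to the set $\{\log g:g\in G,\ g>0\}$ with a constant label. We also get a short proof that bi-embeddability is not reducible to any isomorphism relation.

\begin{lemma}\label{lem:E1}
The relation $\biA$ is not Borel reducible to the orbit equivalence relation of any Borel action of a Polish group.
\end{lemma}

\begin{proof}
Let $E_1$ be eventual equality on $(2^\om)^\om$. Kechris and Louveau \cite{KL} showed that $E_1$ is not Borel reducible to any such relation, so it is enough to reduce $E_1$ to $\biA$. Take $\Lambda=\Z$, with labels in $\om\times2^{<\om}$, and let
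\[
A(x)=\{(k,(n,\sigma)):k\geq0,\text{ and either }k\geq n\text{ or }\sigma\subset x_n\}.
\]
If $t\geq 0$ and $x_n=y_n$ for all $n>t$, then $t+A(x)\subseteq A(y)$. Conversely, if $t+A(x)\subseteq A(y)$, then by considering the elements $(0,(n,\sigma))$ with $\sigma\subset x_n$ we see that $x_n=y_n$ for all $n>t$. So $x\mapsto G(A(x))$ is the desired reduction.
\end{proof}

\section{The construction}\label{sec:construction}

In this section we prove Theorem \ref{thm:main}. A $(3,1)$-invariant is a directed graph whose edges are labelled by reals. We want each vertex to give a group, and each edge to give an embedding between these groups. The difficulty is that the endpoint of a path depends on the order of its labels, while a product of scalars does not depend on the order of its factors. The point is that forgetting the order leaves only finitely many possibilities for the path.

\subsection{Words}

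Let $\Sigma$ be a standard Borel space and let $W=\Sigma^{<\om}$ be the monoid of finite words. For $A\subseteq W\times L$ and $v\in W$, put $vA=\{(vw,l):(w,l)\in A\}$. For nonempty countable $A,B\subseteq W\times L$, write $A\preceq B$ if $vA\subseteq B$ for some $v\in W$.

\begin{lemma}\label{lem:words}
There is a Borel reduction of $\preceq$ to $\embA$ whose values are groups of infinite rank.
\end{lemma}

\begin{proof}
Let $\Lambda=\Z^{(\Sigma)}$, and let $\ab\colon W\to\Lambda$ be the map which counts the occurrences of each letter. As new labels we use the nonempty finite subsets $F$ of $W\times L$. Let
\[
A^\dagger=\{(\ab(w),F):w\in W,\ wF\subseteq A\}.
\]
This set is nonempty and countable, and depends on $A$ in a Borel way. By Proposition \ref{prop:monomials}, it suffices to show that $A\preceq B$ if and only if $A^\dagger\sqsubseteq_\Lambda B^\dagger$.

If $vA\subseteq B$, then $wF\subseteq A$ implies $vwF\subseteq B$, and so $\ab(v)+A^\dagger\subseteq B^\dagger$.

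Suppose that $t+A^\dagger\subseteq B^\dagger$. For every nonempty finite $F\subseteq A$ we have $(0,F)\in A^\dagger$, and so there is a word $v$ with $\ab(v)=t$ and $vF\subseteq B$. Only finitely many words $v$ satisfy $\ab(v)=t$. If none of them satisfied $vA\subseteq B$, we could choose an element of $A$ witnessing this for each of them, and collect these elements into a single finite set $F$. This would be a contradiction. So $A\preceq B$.
\end{proof}

We can now finish the proof of Theorem \ref{thm:translations}.

\begin{proof}[Proof of Theorem \ref{thm:translations}(1)]
Take $\Sigma=\Lambda$, and let $\rho\colon W\to\Lambda$ send each word to the product of its letters. Given $A\subseteq\Lambda\times L$, translate it so that $1\in\supp A$, let $K_A$ be the group generated by $\supp A$, and let
\[
\widetilde A=\{(w,l):w\in K_A^{<\om},\ (\rho(w),l)\in A\}.
\]
If $tA\subseteq B$, then $t\in K_B$ and $K_A\subseteq K_B$, so the one-letter word $t$ witnesses that $\widetilde A\preceq\widetilde B$. If $v\widetilde A\subseteq\widetilde B$, then by considering the one-letter words in $\widetilde A$ we get $\rho(v)A\subseteq B$. Now apply Lemma \ref{lem:words}.
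\end{proof}

\subsection{The definition of the reduction}

Let $(A,R)$ be a $(3,1)$-invariant with $A\neq\emptyset$. Let $D$ be the set of elements of $\mathcal P(\om)$ which belong to some member of $A$ or occur as the third coordinate of a triple in $R$. Then $D$ is countable, and it is nonempty by Definition \ref{def:HKL}(1).

Add a new point $\infty$ to $A$. For $a\in A$ and $r\in D$, let $a\cdot r$ be the unique $b$ with $R(a,b,r)$ if there is one, and let it be $\infty$ otherwise. Let $\infty\cdot r=\infty$. By iterating, we define $a\cdot w$ for every word $w\in D^{<\om}$. For $s\in D$, let
\[
\chi(a,s)=\begin{cases}
1&\text{if }a\in A\text{ and }s\in a,\\
0&\text{if }a\in A\text{ and }s\notin a,\\
2&\text{if }a=\infty.
\end{cases}
\]

\begin{definition}
For $a\in A$, let
\[
I(A,R,a)=\bigl\{\bigl(w,(s,\chi(a\cdot w,s))\bigr):w\in D^{<\om},\ s\in D\bigr\}.
\]
This is a nonempty countable subset of $W\times L$, where $\Sigma=\mathcal P(\om)$ and $L=\mathcal P(\om)\times3$.
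\end{definition}

Notice that we record which elements of $D$ are missing from a vertex, as well as which are present. This is what will allow us to get equalities from inclusions.

\subsection{Verifications}

The first lemma shows that the choice of $a$ does not matter.

\begin{lemma}\label{lem:base}
For all $a,b\in A$, we have $I(A,R,b)\preceq I(A,R,a)$.
\end{lemma}

\begin{proof}
By Definition \ref{def:HKL}(1), there is $r\in D$ with $b=a\cdot r$. Then $b\cdot w=a\cdot rw$ for all $w$, and so $r\,I(A,R,b)\subseteq I(A,R,a)$.
\end{proof}

The second lemma shows that we can recover the invariant.

\begin{lemma}\label{lem:recover}
If $I(A,R,a)\preceq I(A',R',a')$ and $I(A',R',a')\preceq I(A,R,a)$, then $(A,R)=(A',R')$.
\end{lemma}

\begin{proof}
We use primes for the objects defined from $(A',R')$. Prefixing by a word does not change labels, so the two hypotheses give $D=D'$. Choose $v$ with $v\,I(A,R,a)\subseteq I(A',R',a')$. Then $v\in D^{<\om}$, and
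\[
\chi(a\cdot w,s)=\chi'(a'\cdot'vw,s)\qquad\text{for all }w\in D^{<\om}\text{ and }s\in D.
\]
All members of $A$ and of $A'$ are subsets of the nonempty set $D$, so it follows that $a\cdot w=a'\cdot'vw$ for every $w$. Taking $w$ to be empty, we get $a=a'\cdot'v\in A'$. Hence $a\cdot w=a\cdot'w$ for every $w$.

By Definition \ref{def:HKL}(1), we have $A=\{a\cdot r:r\in D\}\smallsetminus\{\infty\}$, and similarly for $A'$. So $A=A'$. If $b=a\cdot r$ and $c$ are in $A$, and $s\in D$, then
\[
R(b,c,s)\iff c=a\cdot rs\iff c=a\cdot'rs\iff R'(b,c,s).
\]
So $R=R'$.
\end{proof}

\begin{proposition}\label{prop:HKL}
${\cong^*_{3,1}}\leq_B{\biA}$.
\end{proposition}

\begin{proof}
Suppose we are given a structure coding $(A,R)$. If $A$ is empty, send it to $\Z$. Otherwise, let $a$ be the first member of $A$ listed by the code, and send the code to the image of $I(A,R,a)$ under the reduction from Lemma \ref{lem:words}. This map is Borel. A group of infinite rank does not embed in $\Z$, so by Lemmas \ref{lem:base} and \ref{lem:recover} it is a reduction.
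\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A potentially $\Sfour$ isomorphism relation reduces to $\cong^*_{3,1}$, and hence to $\biA$ by Proposition \ref{prop:HKL}. For the converse, if $(g_n)$ and $(h_n)$ enumerate $G$ and $H$, then
\[
G\embA H\iff(\exists i,j)\bigl[g_i>0\ \wedge\ h_j>0\ \wedge\ (\forall n)(\exists m)\ g_nh_j=h_mg_i\bigr].
\]
So $\biA$ is $\Sfour$ on the Borel set of enumerations of Archimedean groups. It remains so when we refine the topology of this set to a Polish one.
\end{proof}

\section{Commutators}\label{sec:commutators}

In this section we prove Theorems \ref{thm:abelian} and \ref{thm:strict}. Fix $\Gamma$ as in Definition \ref{def:EGamma}. The groups $\Gamma_n$ form a decreasing sequence of normal subgroups of finite index, with trivial intersection, and every subgroup of finite index contains one of them. We call $P_n$ the $n$th \emph{level}. The group $\Gamma_n$ acts trivially on all levels up to $n$. The profinite completion $\widehat\Gamma=\varprojlim\Gamma/\Gamma_n$ acts faithfully on $P$, preserving each level, and so it acts on $X$ by homeomorphisms which preserve $X^*$.

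\subsection{The reductions}

We begin with the positive parts of Theorem \ref{thm:abelian}.

\begin{lemma}\label{lem:upper}
$E_\Gamma\leq_B{\cong_\Gamma}$ and $E_\Gamma\leq_B{\cong^*_{3,0}}$.
\end{lemma}

\begin{proof}
For the first reduction, send $x$ to $\{(\gamma,(p,s)):s\in x(\gamma p)+\Q\}$. Translating the set for $y$ by $\gamma$ gives the set for $x$ exactly when $y(p)-x(\gamma p)\in\Q$ for all $p$.

For the second, fix a Borel injection $e\colon P\times\R\to\mathcal P(\om)\smallsetminus\{\om\}$ and an enumeration $(\gamma_k)$ of $\Gamma$. Let
\[
a(x)=\{e(p,s):p\in P,\ s\in x(p)+\Q\}\cup\{\om\}.
\]
Then $a(x)=a(y)$ if and only if $x-y\in\Q^P$. Let $A=\{a(\gamma x):\gamma\in\Gamma\}$, and let $R$ consist of the triples $(a(\gamma x),a(\gamma_k\gamma x),k)$. We included $\om$ in $a(x)$ only so that $\om\subseteq\mathrm{tc}(A)$. The pair $(A,R)$ is a $(3,0)$-invariant which depends only on the $E_\Gamma$-class of $x$, and which determines that class.
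\end{proof}

\begin{lemma}\label{lem:virtual}
If $\Gamma$ is virtually abelian, then $E_\Gamma\leq_B{\isoA}$.
\end{lemma}

\begin{proof}
Choose $n$ such that $\Delta=\Gamma_n$ is abelian. Choose a representative $\gamma_c$ of each coset $c\in P_n$, with $\gamma_\Delta=1$. By Proposition \ref{prop:monomials}, it suffices to reduce $E_\Gamma$ to $\cong_\Lambda$ for the abelian group $\Lambda=\Delta^{(\R)}$, which we write multiplicatively.

For $x\in X^*$, the sets $D^x_c=x(c)+\Q$, for $c\in P_n$, are disjoint. Let $\Lambda_x$ be the countable group of elements of $\Lambda$ supported on their union, and let $\sigma^x_c(g)=\prod_{r\in D^x_c}g(r)$. Let $A(x)$ be the set of all $(g,(r,p,s))$ such that $g\in\Lambda_x$, $p\in P$, and, for some $c\in P_n$,
\[
r\in D^x_c\quad\text{and}\quad s\in x\bigl(\gamma_c\,\sigma^x_c(g)\,p\bigr)+\Q.
\]

Suppose that $y(p)-x(\gamma p)\in\Q$ for all $p$. Then $D^y_c=D^x_{\gamma c}$, so $\Lambda_y=\Lambda_x$ and $\sigma^y_c=\sigma^x_{\gamma c}$. Write $\gamma\gamma_c=\gamma_{\gamma c}\delta_c$ with $\delta_c\in\Delta$, and choose $t\in\Lambda_x$ with $\sigma^x_{\gamma c}(t)=\delta_c$ for every $c$. Then
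\[
y\bigl(\gamma_c\,\sigma^y_c(g)\,p\bigr)-x\bigl(\gamma_{\gamma c}\,\sigma^x_{\gamma c}(tg)\,p\bigr)\in\Q
\]
for all $g$, $c$, and $p$. So $tA(y)=A(x)$.

Conversely, suppose that $tA(y)=A(x)$, and let $r=y(\Delta)$. For every $p$ we have $(1,(r,p,y(p)))\in A(y)$, and so $(t,(r,p,y(p)))\in A(x)$. If $c$ is the unique coset with $r\in D^x_c$, this says that $y(p)-x(\gamma_c\sigma^x_c(t)p)\in\Q$ for every $p$. So $x\mathrel{E_\Gamma}y$.
\end{proof}

\subsection{Supports}

For the negative part we replace a Borel map by the facts which are forced about its values. Harrison-Trainor, Miller, and Montalb\'an \cite{HMM} use this device to turn Borel functors into interpretations. Lemma \ref{lem:support} below is a Baire category form of the support arguments for symmetric models, which Shani has applied to Borel reducibility in \cite{Shani,ShaniJump} and which are also used in \cite{CMMS}.

We write $\forall^*$ for ``for comeager many.'' We use the following standard results from \cite{Kechris}: Borel maps are continuous on dense $G_\delta$ sets (8.38), the Kuratowski--Ulam theorem (8.41), the topological zero--one law (8.46), the closure of the Borel sets under $\forall^*$ (16.1), and the Lusin--Novikov theorem (18.10).

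Give $\Q^P$ the product of the discrete topologies. It is then a Polish group, and it acts continuously on $X$ by addition. The subgroups $Q_k$ of elements which vanish on the levels below $k$ form a neighborhood basis of $0$.

Fix $n$, and let $Y$ be the space of real-valued functions on the union of the levels $\geq n$. Then $Q_n$ acts on $Y$ with dense orbits. For $k\geq n$, write $Y=Y_{<k}\times Y_{\geq k}$ by splitting the levels at $k$, and write $y\res k$ for the first component of $y$.

\begin{definition}
Let $T$ be a Polish space. A \emph{$Q_n$-invariant family} is a Borel set $Z\subseteq Y\times T$ whose sections $Z(y)$ are countable and satisfy $Z(y+q)=Z(y)$ for all $y\in Y$ and $q\in Q_n$. For $u\in Y_{<k}$, the set of elements which $u$ \emph{forces into $Z$} is
\[
Z_k(u)=\{t\in T:(\forall^*v\in Y_{\geq k})\ t\in Z(u,v)\}.
\]
\end{definition}

The relation $t\in Z_k(u)$ is Borel, and $Z_k(u)$ does not change when a rational vector is added to $u$.

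\begin{lemma}[Supports]\label{lem:support}
If $Z$ is a $Q_n$-invariant family, then $Z(y)=\bigcup_{k\geq n}Z_k(y\res k)$ for comeager many $y\in Y$.
\end{lemma}

\begin{proof}
By Lusin--Novikov, there are Borel functions $\varphi_i\colon Y\to T\sqcup\{*\}$, where $*$ is a new isolated point, such that $Z(y)=\{\varphi_i(y):i\in\om\}\smallsetminus\{*\}$. Let $C$ be a dense $G_\delta$ set on which they are all continuous.

Fix $u\in Y_{<k}$. For each $t\in Z_k(u)$ there is an $i$ such that $\{v:\varphi_i(u,v)=t\}$ is nonmeager. A disjoint family of nonmeager Borel sets is countable, so $Z_k(u)$ is countable. Hence $Z_k(u)\subseteq Z(u,v)$ for comeager many $v$. The set of $y$ with $Z_k(y\res k)\subseteq Z(y)$ is coanalytic, so it has the Baire property, and by Kuratowski--Ulam it is comeager. This proves one inclusion.

For the other, note that by Kuratowski--Ulam, comeager many $y$ have the following two properties:
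\begin{enumerate}
\item $y+q\in C$ for comeager many $q\in Q_n$;
\item for all $k$ and all $q\in Q_n$, the section of $C$ over $(y+q)\res k$ is comeager in $Y_{\geq k}$.
\end{enumerate}
(In (2) there are only countably many restrictions $q\res k$ to consider.) Fix such a $y$, and let $t\in Z(y)$. For every $q\in Q_n$ there is an $i$ with $\varphi_i(y+q)=t$. By the Baire category theorem in $Q_n$ and by (1), there are an $i$ and a coset $q_0+Q_k$ such that $y+q\in C$ and $\varphi_i(y+q)=t$ for comeager many $q\in q_0+Q_k$. Let $u=(y+q_0)\res k$. The map $q\mapsto y+q$ from $q_0+Q_k$ to $\{u\}\times Y_{\geq k}$ is continuous and has dense image, so these points $y+q$ are dense in $\{u\}\times Y_{\geq k}$. By continuity, $\varphi_i(u,v)=t$ whenever $(u,v)\in C$. By (2), we get $t\in Z_k(u)=Z_k(y\res k)$.
\end{proof}

\subsection{The obstruction}

Suppose now that $\Gamma$ is not virtually abelian and, toward a contradiction, that $E_\Gamma\leq_B{\isoA}$. Taking logarithms of positive elements, we get a Borel map $f$ from $X^*$ to the nonempty countable subsets of $\R$ such that $x\mathrel{E_\Gamma}y$ if and only if $f(y)$ is a translate of $f(x)$. Extend $f$ to $X$ by letting $f(x)=\{0\}$ outside of $X^*$.

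The first lemma replaces $f$, which is invariant up to translation, by a family which is exactly invariant. It also fixes the number $n$ that we use from now on.

\begin{lemma}\label{lem:normal}
There are $n$, a real-valued function $u_0$ on the levels below $n$, a $Q_n$-invariant family $M\subseteq Y\times\R$, and a comeager Borel set $Y_0\subseteq Y$ invariant under $Q_n$ and $\Gamma_n$, such that for all $y\in Y_0$ we have $(u_0,y)\in X^*$ and $M(y)$ is a translate of $f(u_0,y)$.
\end{lemma}

\begin{proof}
Let $N(x)$ be the translate of $f(x)$ which moves the first term of its enumeration to $0$. For $q\in\Q^P$, the set $N(x+q)$ is of the form $N(x)-b$ with $b\in N(x)$. So, for fixed $x$, the map $q\mapsto N(x+q)$ takes only countably many values.

Let $C_n$ be the set of $x$ such that this map is constant on a comeager subset of $Q_n$. Equivalently, $x\in C_n$ if and only if
\[
(\forall^*q\in Q_n)(\forall^*q'\in Q_n)\ N(x+q)=N(x+q').
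\]
So $C_n$ is Borel, and it is $Q_n$-invariant. By the Baire category theorem in $\Q^P$, for every $x$ there are an $n$ and a finitely supported $q_0\in\Q^P$ with $x+q_0\in C_n$. Thus countably many translates of the sets $C_n$ cover $X$, and some $C_n$ is nonmeager. Fix such an $n$.

By Kuratowski--Ulam, there is $u_0$ such that $\{y:(u_0,y)\in C_n\cap X^*\}$ is nonmeager. This set is $Q_n$-invariant, so it is comeager by the zero--one law. Let $Y_0$ be the intersection of its $\Gamma_n$-translates. As $\Gamma_n$ normalizes $Q_n$, the set $Y_0$ is invariant under both groups. Let
\[
M(y)=\{r\in\R:(\forall^*q\in Q_n)\ r\in N(u_0,y+q)\}.
\]
This defines a Borel set, which is invariant under $Q_n$. Each section is contained in a countable union of countable sets. For $y\in Y_0$, the section $M(y)$ is the value which $N(u_0,y+q)$ takes for comeager many $q$, and this is a translate of $f(u_0,y)$.
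\end{proof}

The second lemma is where we use that $\Gamma$ is finitely generated and that translations of $\R$ commute.

\begin{lemma}\label{lem:commutators}
There are $m\geq n$ and a comeager set $Y_1\subseteq Y_0$ such that $M(\kappa y)=M(y)$ for all $y\in Y_1$ and all $\kappa$ in the commutator subgroup $K=[\Gamma_m,\Gamma_m]$.
\end{lemma}

\begin{proof}
As $\Gamma_n$ has finite index in $\Gamma$, it has a finite symmetric generating set $S$. For $y\in Y_0$, let
\[
Z(y)=\{(t_s)_{s\in S}\in\R^S:M(sy)=M(y)+t_s\text{ for all }s\in S\},
\]
and let $Z(y)=\emptyset$ for $y\notin Y_0$. Each $s\in S$ fixes $u_0$, so for $y\in Y_0$ we have $(u_0,sy)\mathrel{E_\Gamma}(u_0,y)$, and hence $Z(y)\neq\emptyset$. The set $Z(y)$ is countable, since $t_s\in M(sy)-M(y)$. The family $Z$ is Borel by Lusin--Novikov, and it is $Q_n$-invariant because $M$ is and $\Gamma_n$ normalizes $Q_n$.

By Lemma \ref{lem:support}, there is $m\geq n$ such that $U=\{u\in Y_{<m}:Z_m(u)\neq\emptyset\}$ is nonmeager. This set is analytic and invariant under rational translations, so it is comeager. For each $u\in U$, choose $(t_s(u))_{s\in S}\in Z_m(u)$. By Lemma \ref{lem:support} again, for comeager many $y\in Y_0$ we have $y\res m\in U$ and
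\[
M(sy)=M(y)+t_s(y\res m)\qquad\text{for all }s\in S.
\]
Let $Y_1$ be a $\Gamma_n$-invariant comeager set of such $y$. Since $(\delta y)\res m$ depends only on $\delta$ and $y\res m$, induction on word length gives, for each $\delta\in\Gamma_n$, a function $t_\delta$ such that $M(\delta y)=M(y)+t_\delta(y\res m)$ for all $y\in Y_1$.

Elements $\alpha,\beta\in\Gamma_m$ act trivially on $Y_{<m}$. So, for $y\in Y_1$,
\[
M(\alpha\beta y)=M(y)+t_\beta(y\res m)+t_\alpha(y\res m)=M(\beta\alpha y).
\]
Replacing $y$ by $(\beta\alpha)^{-1}y$, we see that $M$ is invariant on $Y_1$ under the commutator $\alpha\beta\alpha^{-1}\beta^{-1}$. These commutators generate $K$.
\end{proof}

The third lemma extends this invariance to the closure $\overline K$ of $K$ in $\widehat\Gamma$.

\begin{lemma}\label{lem:closure}
For every $\kappa\in\overline K$, there is $y\in Y_0$ with $\kappa y\in Y_0$ and $M(\kappa y)=M(y)$.
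\end{lemma}

\begin{proof}
Let $Y_2$ be the set of $y\in Y_1$ such that $M(y)=\bigcup_kM_k(y\res k)$ and such that, for every $k$, the section of $Y_1$ over $y\res k$ is comeager. It is comeager by Lemma \ref{lem:support} and Kuratowski--Ulam. Choose $y\in Y_2\cap\kappa^{-1}Y_2$.

Fix $k$ and let $u=y\res k$. There is $\kappa'\in K$ which agrees with $\kappa$ on the levels below $k$. By Lemma \ref{lem:commutators}, we have $M(\kappa'u,\kappa'v)=M(u,v)$ for comeager many $v\in Y_{\geq k}$. Since $v\mapsto\kappa'v$ is a homeomorphism, it follows that $M_k(\kappa'u)=M_k(u)$. That is, $M_k((\kappa y)\res k)=M_k(y\res k)$. Taking the union over $k$ gives $M(\kappa y)=M(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abelian}]
By Lemmas \ref{lem:upper} and \ref{lem:virtual}, it only remains to reach a contradiction in the situation above. If $K$ were finite, then $K\cap\Gamma_j$ would be trivial for some $j\geq m$, and $\Gamma_j$ would be abelian. So $K$ is infinite. Then $\overline K$ is an infinite compact group, and hence is uncountable. Choose $\kappa\in\overline K\smallsetminus\Gamma$, let $y$ be given by Lemma \ref{lem:closure}, and let $x=(u_0,y)\in X^*$.

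Since $K\subseteq\Gamma_n$, the element $\kappa$ fixes $u_0$, and so $\kappa x=(u_0,\kappa y)$. By Lemma \ref{lem:normal}, both $f(x)$ and $f(\kappa x)$ are translates of $M(y)$. As $f$ is a reduction, there is $\gamma\in\Gamma$ with $\kappa x-\gamma x\in\Q^P$. But distinct coordinates of $x$ have irrational difference, so $\kappa^{-1}p=\gamma^{-1}p$ for all $p\in P$. Thus $\kappa=\gamma\in\Gamma$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strict}]
Apply Theorem \ref{thm:abelian} to the free group on two generators, which is residually finite and not virtually abelian. We get ${\cong^*_{3,0}}\not\leq_B{\isoA}$, and therefore also ${\cong^*_{3,1}}\not\leq_B{\isoA}$. By \cite[Theorem 1.2 and Proposition 3.12]{CMMS}, we have ${\isoA}\not\leq_B{\cong^*_{3,0}}$ and ${\isoA}\leq_B{\cong^*_{3,1}}$. Finally, ${\cong^*_{3,1}}<_B{\biA}$ by Proposition \ref{prop:HKL} and Lemma \ref{lem:E1}.
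\end{proof}

\end{document}
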